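\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\ui}{\mathcal I}
\newcommand{\eps}{\epsilon}
\newcommand{\lam}{\lambda}
\newcommand{\alp}{\alpha}
\newcommand{\A}{\mathsf A}
\newcommand{\B}{\mathsf B}
\newcommand{\C}{\mathsf C}
\newcommand{\D}{\mathsf D}
\newcommand{\N}{\mathsf N}
\newcommand{\X}{\mathsf X}
\newcommand{\Z}{\mathsf Z}

\title[Badly approximable pairs for IETs]
{Badly approximable pairs for IETs:\\ Existence, covering and asymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boshernitzan and Chaika showed that an ergodic interval exchange
transformation (IET) $T$ satisfies
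\[
\liminf_{n\to\infty}\, n\,|T^nx-y|=0 \tag{A1}
\]
for almost all pairs $(x,y)$, and asked whether (A1) can hold for all pairs.
We prove that it cannot, for any IET.

In higher genus, however, it comes very close. For almost every IET of genus
at least two and almost every $x$, (A1) holds for \emph{every} $y$. The factor
$n$ may even be replaced by $n(\log\log n)^{1-\eps}$, but not by
$n\log\log n$.

For almost every IET of genus at least five we prove that
\[
\liminf_{n\to\infty}\, n\,|T^nx-y|=0\qquad\text{or}\qquad
\liminf_{n\to\infty}\, n\,|T^ny-x|=0 \tag{A2}
\]
for \emph{all} $x,y$ lying in different orbits.
\end{abstract}

\tableofcontents

\section{\bf \large Introduction}

Let $T$ be an IET of $\ui=[0,1)$ and let $\lam$ be Lebesgue measure. This
paper is about the connectivity gauge
\[
\phi_1(x,y)=\liminf_{n\to\infty}\, n\,|T^nx-y|,\qquad x,y\in\ui .
\]
Call a pair $(x,y)$ \emph{bad} (badly approximable) if $\phi_1(x,y)>0$.
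Boshernitzan and Chaika \cite{BC}, extending Kim's theorem on rotations
\cite{Kim}, proved that the bad pairs of an ergodic IET form a null set. We
study this null set.

For a rotation it is large. For every $x$, the targets $y$ with $(x,y)$ bad
have full Hausdorff dimension \cite{BHKV} and even form a winning set
\cite{Ts}. The shrinking target theorems for general IETs \cite{Ch,CC,Ma}
concern almost every target, or prescribed targets such as the
discontinuities. They do not show that a single bad pair exists. A map without
bad pairs is called \emph{$1$-collapsing}, and Problem~3 of \cite{BC} asks
whether some IET is $1$-collapsing.

We show that none is, with a bound depending only on the number of intervals
(Theorem~\ref{thm:exist}).

The answer is more delicate than the case of rotations suggests. For a typical
IET of genus at least two, a typical orbit has no bad target at all. We
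determine, up to a factor $\log\log\log n$, the scale sequence at which bad
targets reappear: it is $n\log\log n$ (Theorem~\ref{thm:cover}). Such orbits
cover the interval more efficiently than independent random points do, since
random arcs of length $c/n$ fail to cover the circle when $c<1$ \cite{She}.
The result is comparable to Shapira's theorem \cite{Sha} that almost every
point of the plane satisfies the inhomogeneous Littlewood property for all
shifts. It also gives a Lebesgue measure preserving $1$-collapsing map
(Corollary~\ref{cor:collapse}).

Finally, for a typical IET of genus at least five, badness is never mutual: of
any two points in different orbits, one approximates the other at rate
$o(1/n)$ (Theorem~\ref{thm:asym}). Thus the theorem of \cite{BC} holds without
exceptional pairs, provided that we may choose the order of the two points.
Theorem~\ref{thm:exist} shows that this choice is necessary.

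The proof of Theorem~\ref{thm:exist} starts, as do \cite{BC} and \cite{Ka},
from the largest tower over an interval. Theorems~\ref{thm:cover} and
\ref{thm:asym} rest on a construction (Section~\ref{sec:drain}) in which all
the mass of an IET is forced through a sequence of thin towers. Its two weakly
coupled groups of towers are modelled on Keane's non-ergodic example
\cite{Ke2}.

Two points are not settled here. We do not remove the factor $\log\log\log n$,
and in genus two, three and four we do not determine all permutations for which
Theorem~\ref{thm:asym} holds.

\section{\bf \large Notation and Definitions}

\subsection{IETs and Towers}
Unless stated otherwise, intervals are closed on the left and open on the
right. An $r$-IET is given by the lengths $\ell_\alp$ of the exchanged
intervals $I_\alp$ and by a permutation $\pi$ of $r$ letters. We write $\pi$ as
two rows, the order of the intervals before (top) and after (bottom) the
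exchange. Two letters are \emph{inverted} if their orders in the two rows
differ. The \emph{reversal} inverts all pairs. A permutation is irreducible
exactly when the graph of inverted pairs is connected. It is \emph{standard} if
the first letter of each row is the last letter of the other.

Let $Q$ be the antisymmetric matrix with $Q_{\alp\beta}=1$ if $\alp,\beta$ are
inverted and $\alp$ comes first on top, and $Q_{\alp\beta}=0$ if they are not
inverted. The \emph{genus} is half the rank of $Q$. ``Almost every IET'' refers
to Lebesgue measure on the lengths, with $\pi$ fixed and irreducible.

The \emph{critical values} of $T$ are the $r-1$ endpoints of the intervals
$TI_\alp$ that lie in $(0,1)$. \emph{Keane's condition} says that their forward
orbits contain no endpoint of an exchanged interval. It holds almost surely and
implies minimality \cite{Ke1}.

Let $T$ be minimal and let $S$ be its first return map to an interval $J$. Then
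$S$ exchanges at most $r+2$ intervals, and their images before the return
partition $\ui$ into \emph{towers} \cite[Ch.~5, \S3]{CFS}. Each floor of a
tower lies in one $I_\alp$, and the list of these letters is the \emph{word} of
the tower. The measure of a tower, its height times its width, is its
\emph{area}. We write $\bar x\in J$ for the base point below $x$.

Two observations will be used repeatedly.

\begin{itemize}
\item[(O1)] Let all heights be at most $H$, and let $S^n\bar x$ and $\bar y$ lie
in the same interval of $S$, with $n\ge0$. Then for some $n'$ with
$|n'|<(n+1)H$, the points $T^{n'}x$ and $y$ lie on the same floor, at distance
$|S^n\bar x-\bar y|$. If $n\ge1$, then $n'$ is at least the first positive time
at which $x$ enters $J$. If $n'<0$, then $x$ and $y$ lie in one tower and may be
interchanged.
\item[(O2)] Points with the same itinerary keep their distance. Hence, if the
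words of two towers have a common prefix, orbits climbing them keep the
distance of their base points throughout the prefix. If the words have a common
suffix, the orbits are within $|J|$ of each other at equal distances from the
top, throughout the suffix.
\end{itemize}

\begin{defi}
Write $x\to_\eps y$ if, for some $n\ge0$, the points $T^nx$ and $y$ lie in the
same exchanged interval and $(n+1)|T^nx-y|\le\eps$. Call $x,y$
\emph{$\eps$-linked} if $x\to_\eps y$ or $y\to_\eps x$.

Call $x$ an \emph{$(\eps,N,\kappa)$-cover} if $x\to_\eps y$ with $1\le n\le N$,
for all $y$ outside a set of measure $\kappa$.

Call $x$ \emph{covering} if, for every $\alp$ and every $y\in\overline{I_\alp}$,
the lower limit of $n|T^nx-y|$ along the times $n$ with $T^nx\in I_\alp$ is
zero.
\end{defi}

Being covering is a property of the orbit of $x$. By (O1), a point that is
covering for a first return map is covering for $T$.

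\subsection{Rauzy Induction}
Let $\alp$ and $\beta$ be the last letters of the top and the bottom row. We
say that the longer of the two \emph{beats} the shorter. A Rauzy move \cite{Ra}
cuts the shorter length from the right end of the domain and takes the first
return map. In the row where it was last, the loser is moved to the place just
after the winner. Its new word is the word of $\beta$ followed by the word of
$\alp$. The other words do not change.

Repeating a move with the same winner eventually restores the permutation.
Every finite path of moves, with any positive final lengths, is realized by an
IET. Every Rauzy class contains a standard permutation \cite{Ra}.

We use the following known facts (\cite{Ve}, \cite[Section~4]{AGY}). Given
$\pi^*$ in the Rauzy class of $\pi$, there is a closed path $\gamma_0$ at
$\pi^*$ whose words contain all letters and whose occurrences cannot overlap.
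The first return of the normalized induction to the IETs beginning with
$\gamma_0$ is an ergodic, uniformly expanding Markov map with bounded
distortion, and its roof function has exponential tails.

Call the end of an occurrence of $\gamma_0$ a \emph{good level}. Let
$J_1\supset J_2\supset\cdots$ be the domains at the good levels and
$S_1,S_2,\dots$ the return maps, rescaled to $\ui$. The facts above give, for
some constants $C$ and $\theta<1$:

\begin{itemize}
\item[(R1)] Given the path up to the $k$th good level, the length vector of
$S_k$ has a density bounded above and below on the simplex. The path up to the
$(k+j)$th good level, $j\ge1$, confines it to a set of diameter at most
$C\theta^j$ in the Hilbert metric.
\item[(R2)] For almost every $T$, the length vectors of the $S_k$ are dense in
the simplex, $\log(1/|J_k|)\asymp k$, and $2\le|J_k|/|J_{k+1}|\le k^C$ for
large $k$.
\end{itemize}

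At a good level with domain $J$, call \emph{cells} the floors of the towers at
the beginning of the last occurrence of $\gamma_0$. Since the words of
$\gamma_0$ contain all letters, we also have:

\begin{itemize}
\item[(R3)] Every cell has length between $|J|$ and $C|J|$, and contains
between $1$ and $C$ floors of each tower over $J$. These towers have heights
between $1/(C|J|)$ and $C/|J|$.
\end{itemize}

Below, $C$ and $c$ are positive constants that depend at most on $\pi$ and
$\gamma_0$ and may change from line to line.

\begin{lem}\label{lem:lift}
Let $\eps$ be small. Suppose that, at a good level with domain $J$, the
rescaled base point of $x$ is an $(\eps,N,\eps/N)$-cover for the rescaled return
map. Then for every $\alp$ and every $y\in\overline{I_\alp}$ there is
$n\le CN/|J|$ such that
\[
T^nx\in I_\alp,\qquad n\,|T^nx-y|\le C\eps .
\]
This $n$ is at least the first positive time at which $x$ enters $J$.
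\end{lem}

\begin{proof}
The point $y$ lies in the closure of a cell contained in $I_\alp$. By (R3), the
points of this cell whose base point is exceptional have measure at most
$C\eps|J|/N$. So the cell contains a non-exceptional point $y'$ within
$2C\eps|J|/N$ of $y$. Apply (O1) to $x$ and $y'$, with $H=C/|J|$.
\end{proof}

The domains $J_k$ shrink to $0$. The times $n$ in Lemma~\ref{lem:lift}
therefore tend to infinity with the level, unless $T^mx=0$ for some $m\ge1$.

\section{\bf \large Results on IETs}

\subsection{Existence of Bad Pairs}

\begin{thm}\label{thm:exist}
Every $r$-IET has a pair $(x,y)$ with $\phi_1(x,y)\ge 2^{-9}(r+3)^{-7}$. In
particular, no IET is $1$-collapsing. If $T$ is minimal, the pair can be chosen
so that
\[
n\,|T^nx-y|\ge 2^{-9}(r+3)^{-7}\qquad\text{for all } n\ge1 .
\]
\end{thm}

Neither ergodicity nor a Diophantine condition is assumed. The case $r\le3$ was
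known; see \cite{BC}.

\subsection{Orbits without Bad Targets}

\begin{thm}\label{thm:cover}
Almost every IET of genus at least two has the following properties.
\begin{enumerate}
\item For $\lam$-a.\,a.\ $x$ and for every $y\in\ui$,
\[
\liminf_{n\to\infty}\ \frac{n\,\log\log n}{\log\log\log n}\,|T^nx-y|<\infty .
\]
In particular, $\phi_1(x,y)=0$ for every $y$.
\item For every $x$ there is $y$ such that
$\displaystyle\liminf_{n\to\infty}\, n\,(\log\log n)\,|T^nx-y|>0$.
\end{enumerate}
\end{thm}

So the first point of a bad pair must lie in a null set. Nor can it be a
discontinuity:

\begin{prop}\label{prop:crit}
For almost every IET of genus at least two, all critical values are covering.
\end{prop}

\begin{cor}\label{cor:collapse}
There is a $1$-collapsing Borel map of $\ui$ that preserves $\lam$.
\end{cor}

\begin{proof}
Take $T$ as in Theorem~\ref{thm:cover} and an invariant Borel set $G$ of full
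measure whose points have no bad targets. Keep $T$ on $G$, and send
$\ui\setminus G$ to one point of $G$.
\end{proof}

\begin{rem}
This answers Question~3 of \cite{BC} in the affirmative. It is stated there,
without proof, that a $1$-collapsing measurable map has no invariant measure.
The corollary shows that this statement fails for general Borel maps.
\end{rem}

\subsection{Asymmetry}

\begin{thm}\label{thm:asym}
Let $\pi$ be irreducible. Assume that its genus is at least five, or that it
reverses the order of some seven letters. Then, for almost every IET with
permutation $\pi$,
\[
\min\big(\phi_1(x,y),\,\phi_1(y,x)\big)=0
\]
for all $x,y\in\ui$ lying in different orbits.
\end{thm}

The reversal on seven letters has genus three. The conclusion fails for every
irrational rotation, because two winning sets intersect.

\section{\bf \large Proof of Theorem \ref{thm:exist}}

If some forward orbit is not dense, then $\phi_1=\infty$ for some pair. So let
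$T$ be minimal, and put
\[
q=r+2,\qquad \eta=\frac1{4q+4},\qquad b=\frac{\eta}{q(q+2)} .
\]

\begin{lem}\label{lem:step}
For every interval $J$ there are an interval $J'\subset J$ and an integer
$0\le m\le1/|J'|$ such that:
\begin{enumerate}
\item $T^m$ is a translation on $J'$, and $T^mJ'\subset J$;
\item if $z\in T^mJ'$ and $1\le n<b/|J'|$, then
$\operatorname{dist}(T^nz,J')\ge\eta|J|$.
\end{enumerate}
\end{lem}

\begin{proof}
Some tower over $J$ has area at least $1/q$. Let $h$ be its height, and let $E$
be a subinterval of its base of relative length $\eta$. Then
\[
|E|\le\eta|J|,\qquad h|E|\ge\eta/q ,
\]
and after each visit to $E$ an orbit stays outside $J$ for $h-1$ steps.

An \emph{excursion} is an orbit segment $Tz,\dots,T^nz$, where $z\in E$ and $n$
is its first return time to $E$. The excursions form at most $q$ towers, whose
floors have length at most $\eta|J|$. Let $J^s$ be $J$ with an interval of
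length $s\eta|J|$ removed from each end. For each of these towers $\mathcal T$,
let $s(\mathcal T)$ be the largest $s$ for which $\mathcal T$ meets $J^s$.
Choose $s\in\{0,\dots,2q\}$ different from all the numbers $s(\mathcal T)$ and
$s(\mathcal T)-1$. A tower that meets $J^s$ then meets $J^{s+2}$, so it has a
whole floor inside $J^{s+1}$. Therefore
\begin{equation}\label{eq:exc}
\text{every excursion that meets $J^s$ also meets $J^{s+1}$.}
\end{equation}

The interval $J^{s+1}$ is not empty. Cut the towers over it vertically through
the two endpoints of $E$. This gives at most $q+2$ towers, and each of their
floors is inside $E$ or disjoint from it. One of them, with base $J'$, has
\[
\nu\ge\frac{|E|}{(q+2)|J'|}
\]
floors inside $E$. Let $T^mJ'$ be the lowest of these floors. Then (1) holds,
and $m\le1/|J'|$.

Let $z\in T^mJ'$, and let $0=n_1<\dots<n_\nu$ be the times at which $z$ visits
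$E$ while it climbs the tower. The points $T^nz$ with $1\le n\le n_\nu$ avoid
$J^{s+1}$. They form complete excursions, so by \eqref{eq:exc} they avoid
$J^s$. The next $h-1$ points avoid $J$, and $n_\nu\ge(\nu-1)h$. Hence
$T^nz\notin J^s$ for $1\le n<\nu h$. Since $\nu h\ge b/|J'|$ and
$J'\subset J^{s+1}$, this proves (2).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:exist}]
Set $Y_0=\ui$. Given $Y_{k-1}$, apply Lemma~\ref{lem:step} to it to get $Y'_k$
and $m_k$. Put $w_k=|Y'_k|$, and let $Y_k$ be the interval concentric with
$Y_k'$ of length $bw_k/4$. Put $M_k=m_1+\dots+m_k$.

The closed intervals $\overline{Y_k}$ are nested, and by (1) so are the closed
intervals $T^{M_k}\overline{Y_k}$. Let $y$ and $x$ be the points to which they
shrink, respectively. Since $w_k\le bw_{k-1}/4$, we have
\[
M_{k-1}\le\frac2{w_{k-1}}\le\frac b{2w_k}\qquad(k\ge2).
\]
For each $k\ge1$, $x=T^{M_{k-1}}z$ with $z\in T^{m_k}Y_k'$. So (2) gives
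\[
|T^nx-y|\ge\eta\,|Y_{k-1}|\qquad\text{for } 1\le n<\frac b{2w_k}.
\]
Given $n$, take the least $k$ with $n<b/(2w_k)$. If $k=1$, then
$|T^nx-y|\ge\eta$. Otherwise $n\ge b/(2w_{k-1})$, and
\[
n\,|T^nx-y|\ge\frac{b^2\eta}8\ge2^{-9}(r+3)^{-7}.\qedhere
\]
\end{proof}

\begin{rem}
In this construction $M_k|T^{M_k}y-x|\le b/2$, so $y$ approximates $x$ well.
Theorem~\ref{thm:asym} shows that this lack of symmetry cannot be avoided in
general.
\end{rem}

\section{\bf \large Drains}\label{sec:drain}

\subsection{The Basic Construction}
Consider the reversal with top row $\A\,\B\,\N_1\cdots\N_p\,\Z$, where $p\ge1$.
Call $\A,\B$ \emph{outer} and the remaining letters \emph{inner}. A
\emph{round} is the following closed path.
\begin{enumerate}
\item $\A$ beats $\Z,\N_p,\dots,\N_1$. Then $\B$ beats $\A$ a number $l\ge1$ of
times, and then $\A$ beats $\B$.
\item $\Z$ beats $\A$ and then $\B$. This leads to
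\[
\pi_1=\begin{pmatrix}\A\ \B\ \N_1\cdots\N_p\ \Z\\
\Z\ \B\ \A\ \N_p\cdots\N_1\end{pmatrix}.
\]
\item We follow a closed path $\gamma$ at $\pi_1$, all of whose winners are
among the $\N_i$.
\item $\Z$ beats $\N_1,\dots,\N_p$.
\end{enumerate}
Steps (3) and (4) assign to each inner letter $\X$ a word $\tau(\X)$ in the
inner letters. This word ends with $\tau(\Z)$, and contains $\Z$ only as its
last letter. The words of the whole round are
\begin{equation}\label{eq:round}
\begin{gathered}
\A\mapsto\A\B^l\A\Z,\qquad \B\mapsto\A\B^{l+1}\A\Z,\\
\X\mapsto\tau(\X)\text{ with an $\A$ inserted before each letter.}
\end{gathered}
\end{equation}
Thus an inner word is a string of \emph{blocks} $\A\X$, and all words end with
the block $\A\Z$.

We perform $K$ rounds with the same $\gamma$ and with parameters
$l_0,\dots,l_{K-1}$. \emph{Level $j$} is the stage after $j$ rounds. At level
$j$, let $h_j$ and $H_j$ be the heights of the towers $\A$ and $\Z$. Let
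$\ell_\A^{(j)},\ell_\B^{(j)}$ be the widths of the outer towers, and let $w_j$
and $a_j$ be the total width and the total area of the inner towers. The
initial IET acts on $\ui$. By \eqref{eq:round}, the tower $\B$ has height at
most $2h_j$, and
\begin{equation}\label{eq:ellA}
\ell_\A^{(j)}=w_j+\ell_\A^{(j+1)}+\ell_\B^{(j+1)}\qquad(j<K).
\end{equation}

\begin{lem}\label{lem:drain}
Let $K\ge2$ and $|\tau(\Z)|\ge K^3$. Assume that, for any positive weights on
the letters, the weights of the words $\tau(\X)$ differ by a factor of at most
$M$. Then there are $l_j\le4M|\tau(\Z)|$ such that every IET beginning with
these $K$ rounds satisfies
\[
a_j\le\frac{2j}K,\quad h_jw_j\le\frac{4M}K\quad(1\le j\le K),\qquad
h_j\,\ell^{(j)}_\A\le\frac{5M}K\quad(0\le j<K).
\]
\end{lem}

\begin{proof}
The inner heights at level $j$ lie in $[H_j,MH_j]$. Also
$H_{j+1}\ge K^3(h_j+H_j)$, and $H_{j+1}$ does not depend on $l_j$. As $l_j$
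increases from $0$, the height $h_{j+1}$ increases from $2h_j+H_j$ in steps of
at most $2h_j$. So we can choose the $l_j\ge1$ successively so that
\begin{equation}\label{eq:tune}
\frac{MH_j}j\le h_j\le\frac{2MH_j}j\qquad(1\le j\le K).
\end{equation}
Then $H_{j+1}\le2(j+1)|\tau(\Z)|h_j$, whence
$l_j\le h_{j+1}/h_j\le4M|\tau(\Z)|$. Moreover $h_{j+1}\ge K^2(h_j+H_j)$, and
\eqref{eq:tune} gives
\begin{equation}\label{eq:aj}
\frac{a_j}j\le h_jw_j\le\frac{2Ma_j}j\qquad(1\le j\le K).
\end{equation}

The blocks $\A\X$ made of towers of level $j$ have total area $a_j+h_jw_j$.
They fill the inner towers of level $j+1$ and the last blocks of the two outer
towers. These two last blocks have total area
\[
(h_j+H_j)\big(\ell_\A^{(j+1)}+\ell_\B^{(j+1)}\big)
\le\frac{h_j+H_j}{h_{j+1}}\le K^{-2}.
\]
Hence $a_j+h_jw_j\le a_{j+1}+K^{-2}$. For $j\ge1$, \eqref{eq:aj} now gives
$a_j/j\le a_{j+1}/(j+1)+K^{-2}$. Since $a_K\le1$, we get $a_j/j\le2/K$, and so
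$h_jw_j\le4M/K$. For $j=0$ we get $h_0w_0\le3/K$. The last inequality of the
lemma follows from \eqref{eq:ellA}.
\end{proof}

An IET as in Lemma~\ref{lem:drain} with $\ell_\A^{(K)}+\ell_\B^{(K)}<w_K$ is
called a \emph{drain}. This is an open, nonempty condition. We record two
properties.
\begin{itemize}
\item[(D1)] A point that is outer at level $j$ and inner at level $j+1$ lies in
the tower $\A$ of level $j$. On leaving it, the point enters an inner tower of
level $j$.
\item[(D2)] At level $K$, the domain has length at most $2w_K$, and every point
leaving an outer tower enters an inner one. The outer words have the common
prefix $\A\B^l$ and the common suffix $\B^l\A\Z$. A floor outside the common
suffix belongs to the common prefix.
\end{itemize}

\subsection{Four Intervals: An Orbit That Approximates Every Point}
Let $p=1$, and write the letters as $\A,\B,\C,\D$.

\begin{prop}\label{prop:four}
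There is a constant $C_1$ such that for every $K\ge40$ there is a closed path at
the reversal on four letters, with towers of height at most $K^{C_1K}$, having
the following property. Let an IET $S$ of $\ui$ begin with this path, and let
the final lengths satisfy $\ell_\A+\ell_\B<\ell_\C+\ell_\D$. Then
$|I_\B|>1/2$, and for every $\alp$ and every $v\in\overline{I_\alp}$ there is
$n\ge1$, less than the height of the final tower $\A$, such that
\[
S^n0\in I_\alp,\qquad (n+1)\,|S^n0-v|\le40/K .
\]
\end{prop}

\begin{proof}
In the path $\gamma$, let $\C$ beat $\D$ exactly $K^3$ times. Then
Lemma~\ref{lem:drain} applies with $M=2$. Let $S'$ be a drain, with intervals
$I'_\alp$. We claim that
\begin{equation}\label{eq:claim}
0\to_{16/K}v\ \text{ for } S',\text{ with } n<h_K,\qquad
\text{for all } v\in I'_\A\cup I'_\B .
\end{equation}
The point $0$ is at the bottom of the tower $\A$ at every level. Let $j$ be the
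last level at which $v$ is outer. If $j<K$, then $v$ lies in the tower $\A$ by
(D1), and this tower has area at most $10/K$. If $j=K$, then by (D2) and (O2)
the orbit of $0$ passes within $2w_K$ of $v$ before time $h_K$, and
$2h_Kw_K\le16/K$. This proves \eqref{eq:claim}.

We also have $|I'_\C|+|I'_\D|<|I'_\A|\le10/K$. So $|I'_\B|\ge1/2$, and the
point $S'0=1-|I'_\A|$ lies in $I'_\B$, within $10/K$ of every point of $I'_\C$.

To reach the remaining points, we put the following closed path in front of the
drain. First $\A$ beats $\D$ and $\C$ beats $\A$. Next $\B$ beats $\C$ exactly
$K$ times and $\C$ beats $\B$. Then $\A$ beats $\C$ and $\B$. Finally $\D$ beats
$\A,\B,\C$. Its words are
\[
\A\mapsto\A\C\A\D,\quad \B\mapsto\A\C\B^{K+1}\C\A\D,\quad
\C\mapsto\A\C\B^{K}\C\A\D,\quad \D\mapsto\A\D .
\]
Let $S$ be the resulting IET, and let $J$ be the interval on which it induces a
copy of $S'$. The tower $\B$ over $J$ has area at most $1$, so
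$(K+6)|J|\le2$.

The intervals $I_\A,I_\C,I_\D$ have length at most $2|J|\le4/K$, and the orbit
of $0$ visits each of them at one of the times $1,2,3$. This settles their
points, and shows that $|I_\B|>1/2$.

A point $v\in I_\B$ lies in the tower $\B$ or $\C$ over $J$. In the first case,
\eqref{eq:claim} and (O1) give $0\to_{32/K}v$. In the second, $v$ lies in the
prefix $\A\C\B^K$ common to these two towers. At time $4$ the orbit of $0$
enters the tower $\B$ within $10|J|/K$ of $\bar v$, so (O2) gives
$0\to_{20/K}v$.

Only finitely many times $n$ occur, so the estimate extends to the closures of
the intervals. Each round multiplies the largest height by $O(K^3)$, which
gives the bound on the heights.
\end{proof}

\subsection{Seven Intervals: All Pairs Are Linked}
The idea is to run Proposition~\ref{prop:four} inside every round. Of two given
points, the last one to leave the outer towers will then approximate the other,
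apart from a few boundary cases.

\begin{prop}\label{prop:seven}
For every $\eps>0$ there is a nonempty open set of IETs, with the reversal on
seven letters as permutation, in which any two points are $\eps$-linked.
\end{prop}

\begin{proof}
Let $p=4$ and $\eps<1$. It suffices to obtain $C\eps$ in place of $\eps$, with
$C$ absolute.

\smallskip\noindent\emph{Step 1: The path $\gamma$.}
Any Rauzy path starting at the reversal on $\N_1,\dots,\N_4$ lifts to a path
starting at $\pi_1$: whenever $\Z$ is last on top, first let it lose. The
letters $\A,\B$ take no part, and the words of the $\N_i$ are the same as in
the original path. The lift extends to a closed path with the same set of
winners. Indeed, we can undo its moves in reverse order, by repeating each of
them until the previous permutation is restored.

Let $\beta$ be the closed path at $\pi_1$ in which $\N_1$ beats
$\Z,\N_4,\N_3,\N_2$. It puts $\N_1$ in front of each of their words. Fix a
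closed path $\gamma_+$ at $\pi_1$, with winners among the $\N_i$, in which the
word of $\Z$ contains all five inner letters. (Lift a path in which the word of
$\N_1$ contains all the $\N_i$, close it up, and append $\beta$.) If $\gamma$
ends with $\gamma_+$, then the hypothesis on weights in Lemma~\ref{lem:drain}
holds with an absolute constant $M$.

By Proposition~\ref{prop:four}, choose a $4$-IET $S$ for which $0$ approximates
all points as stated there, with $40/K$ replaced by $\eps$ and with $n\le N$.
We may assume that $S$ satisfies Keane's condition and, by (R1), that long
initial segments of its Rauzy path determine its lengths to any accuracy. Let
$\gamma'$ be the lift of such a segment, closed up. Put
\[
\gamma=\beta^{K^3}\,\gamma'\,\beta^{q}\,\gamma_+ ,
\]
where $q$ and then $K$ will be taken large. Let $T$ be a drain for this
$\gamma$ with $K$ rounds.

\smallskip\noindent\emph{Step 2: An intermediate level.}
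Fix $1\le j\le K$. Let $R$ be the return map just after the path $\beta^{K^3}$
in the $j$th round. It has permutation $\pi_1$. Let $W$ be the union of its four
intervals $\N_i$, and $\sigma=|W|$. Its interval $\Z$ is adjacent to its
interval $\N_4$ and has length $w_j$. On $W$, the map $R$ is a reversal of four
intervals followed by the translation by $w_j$. We have
\[
qw_j\le\sigma\le Lw_j ,
\]
where $L$ depends on $\gamma'$ and $q$ but not on $K$.

At the end of the lifted segment, the $\N_i$ have total length at least $qw_j$.
The lengths of the $\N_i$ for $R$ are the image of these lengths under the
matrix of the segment, plus $w_j$ times a fixed vector. So, if the segment is
long and $q$ is large, the lengths of the $\N_i$ for $R$, divided by $\sigma$,
are as close as we like to those of $S$.

Let $z$ lie in the base of an inner tower of level $j$. It is within $w_j$ of
the left end of $W$. Hence, for $N$ steps, its $R$-orbit stays in $W$ and
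follows the rescaled $S$-orbit of $0$ as closely as we like. So for every $v$ in
one of the five inner intervals of $R$ there is $n\le N$ with
\begin{equation}\label{eq:R}
(n+1)\,|R^nz-v|\le2\eps\sigma .
\end{equation}
Here $R^nz$ lies in the same interval as $v$, or in $\N_4$ if $v$ lies in $\Z$.

In terms of the blocks $\A\X$ of the previous level, the inner words of $R$ are
$\N_1$ and $\N_1^{K^3}\X$ for $\X\ne\N_1$. So their largest height $G$ is at
most $M$ times the height of the tower $\N_2$. That tower has width at least
$\sigma/2$. Therefore $G\sigma\le2M$.

\smallskip\noindent\emph{Step 3: The main estimate.}
Suppose that $x$ lies in an outer tower of level $j$ and next enters an inner
tower of level $j$, at a point $z$. Suppose that $y$ lies in an inner tower of
level $j$, but not in its last block. We claim that
\begin{equation}\label{eq:main}
x\to_{5M\eps}y .
\end{equation}
The point $y$ lies either in a tower $\N_i$ of $R$, or in the prefix that the
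tower $\Z$ of $R$ shares with the tower $\N_4$. Apply \eqref{eq:R} to its base
point $v$, and use (O1) or (O2). The orbit of $x$ comes within
$2\eps\sigma/(n+1)$ of $y$, in the same exchanged interval, before time
$2h_j+(n+1)G$. The product of these two numbers is at most
\[
4\eps L\,h_jw_j+2\eps G\sigma\le16\eps LM/K+4M\eps\le5M\eps
\]
if $K\ge16L$. This proves \eqref{eq:main}. From now on let $K\ge16L/\eps$.

\smallskip\noindent\emph{Step 4: Arbitrary pairs.}
Let $x,y\in\ui$. Suppose first that one of them is outer at some level
$j\ge1$. Take the largest such $j$, and say that $x$ is outer at level $j$. By
(D1) and (D2), $x$ next enters an inner tower of level $j$. By \eqref{eq:main},
we may assume that at level $j$ the point $y$ is outer or lies in a last block.

Let $j<K$. Then $x$ lies in the tower $\A$, of area at most $5M/K$. If $y$ is
outer, it lies in the same tower, and the lower of the two points approximates
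the upper one. If $y$ lies in the last block of an inner tower, then within
$h_j$ steps it returns to the domain of level $j$ at a point of $[0,w_j)$. By
\eqref{eq:ellA} this point is in the base of the tower $\A$. So
$y\to_{10M/K}x$.

Let $j=K$. Either one of the two points lies in a common suffix of their two
towers, or, by (D2), both lie in a common prefix. In the first case the point
farther from the top approximates the other, and in the second the point nearer
to the bottom does. By (O2) the distance is at most $2w_K$, and the time is less
than $2h_K$. So $x,y$ are $16M/K$-linked.

It remains to treat two points that are both inner at level $1$. Take $R$ from
the first round, and let $\X,\X'$ be its towers containing $x,y$. Written in the
letters of $R$, all inner words of level $1$ end with one and the same word,
which contains all five inner letters. If $\X\neq\X'$, say the last occurrence
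of $\X$ in this word precedes that of $\X'$. Then $x$ passes through the tower
$\X'$ before it leaves its tower of level $1$. If $\X=\X'$, the two points
already share a tower. In both cases one point comes within $Lw_1$ of the other
in time less than $MH_1$. The product is at most $LMa_1\le2LM/K$.

In all cases $x$ and $y$ are $5M\eps$-linked.
\end{proof}

\section{\bf \large Proof of Theorem \ref{thm:cover}}

Choose a standard permutation $\pi^*$ in the Rauzy class of $\pi$. Two of its
middle letters are inverted, since otherwise $Q$ has rank two. Together with the
two end letters they form a reversal $\A,\B,\C,\D$. We use good levels at
$\pi^*$.

\begin{proof}[\bf Proof of (1)]
Let $K$ be large and $N=K^{C_1K}$. Let $S^*$ be the IET of
Proposition~\ref{prop:four} whose final lengths are proportional to
$(1,1,1,2)$. Its final tower $\A$ has width at least $1/(5N)$. Regard its length
vector as a vector for $\pi^*$ by adding zeros. Let $U_K$ be the set of pairs
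$(S,u)$, where $S$ has permutation $\pi^*$ and lengths within $N^{-4}$ of those
of $S^*$, and $u\in[N^{-2},2N^{-2}]$.

While $u$ climbs the final tower $\A$ of $S^*$, it stays at distance at least
$N^{-2}$ from the ends of the floors. Passing from $S^*$ to $S$ changes
endpoints and translations by at most $rN^{-4}$. So, during this time, the
$S$-orbit of $u$ has the same itinerary as the $S^*$-orbit of $0$ and stays
within $3N^{-2}$ of it. Hence
\begin{equation}\label{eq:UK}
u\text{ is a $(41/K,\,N,\,N^{-3})$-cover for $S$, whenever } (S,u)\in U_K .
\end{equation}

Let $K=K(k)$ be the largest integer with $N\le k^{1/(20r)}$, so that
$K\asymp\log k/\log\log k$. Let $u_k$ be the rescaled base point of $x$ at the
$k$th good level. We claim that, for almost all $(T,x)$,
\begin{equation}\label{eq:io}
(S_k,u_k)\in U_{K(k)}\qquad\text{for infinitely many } k .
\end{equation}

Let $\mathcal F_k$ be the $\sigma$-algebra generated by the Rauzy path up to the
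$k$th good level and by the label (tower and height) of the cell containing $x$.
By (R1) and (R3), the conditional density of $(S_k,u_k)$ given $\mathcal F_k$ is
bounded below.

An atom of $\mathcal F_{k+2i}$ determines $(S_k,u_k)$ up to an error that is
exponentially small in $i$. For $S_k$ this is (R1). The base point of $x$ in
$J_k$ lies in a known floor of the $(k+i)$th good level, of length at most
$2^{-i}|J_k|$. The left endpoint of this floor and the length $|J_k|$ are linear
forms, with nonnegative coefficients, in the lengths at level $k+i$. By (R1),
their ratio varies by $O(\theta^i)$ on the atom.

Now take $k=i^2$. The set $U_{K(k)}$ contains a ball of dimension $r$ and radius
$cN^{-4}$, whose volume is at least $ck^{-1/5}$. So the event in \eqref{eq:io}
contains a union of atoms of $\mathcal F_{(i+1)^2}$ whose conditional
probability given $\mathcal F_{i^2}$ is at least $ci^{-2/5}$. These numbers have
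infinite sum, and L\'evy's conditional Borel--Cantelli lemma gives
\eqref{eq:io}.

Discard the countably many $x$ in the orbit of $0$. For $k$ as in
\eqref{eq:io}, Lemma~\ref{lem:lift} and \eqref{eq:UK} give, for every $y$, a
time $n\le CN/|J_k|$ with $n|T^nx-y|\le C/K$. These times tend to infinity with
$k$. By (R2), $\log n\le Ck$, so $\log\log n/\log\log\log n\le CK$. This proves
(1).
\end{proof}

\begin{proof}[\bf Proof of (2)]
Put $d_k=|J_k|$. An interval of length $d_k$ meets at most two cells. So, by
(R3), there is a constant $C_2\ge1$ such that it contains at most
$C_2(1+nd_k)$ of the points $Tx,\dots,T^nx$. Passing to an arithmetic
progression of good levels and renumbering, we may assume that
\[
4(C_2+1)\le d_k/d_{k+1}\le k^C\qquad\text{for large } k .
\]
Put $t_k=1/(4C_2d_k)$ and $\eps_k=c/\log k$, with $c$ small. For large $k$ we
construct nested closed intervals $Y_k\subset\ui$ of length $d_k/3$.

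Remove from $Y_k$ the open balls of radius $\eps_k/n$ about $T^nx$, for
$t_k<n\le t_{k+1}$. The radii are less than $d_k/3$. So only centers in an
interval of length $d_k$ matter. By the counting bound, the balls in each dyadic
range of $n$ have total length at most $C\eps_kd_k$. There are $O(\log k)$ such
ranges. Hence, if $c$ is small, at least half of $Y_k$ remains.

The remainder has at most
\[
1+C_2(1+t_{k+1}d_k)\le\frac{d_k}{2d_{k+1}}
\]
components. One of them contains a closed interval $Y_{k+1}$ of length
$d_{k+1}/3$.

The point $y\in\bigcap Y_k$ satisfies $n|T^nx-y|\ge c/\log k$ for
$t_k<n\le t_{k+1}$. By (R2), $\log\log n\ge\frac12\log k$ in this range. This
proves (2).
\end{proof}

\section{\bf \large Proofs of Proposition \ref{prop:crit} and Theorem \ref{thm:asym}}

\subsection{Adding a Letter}

\begin{lem}\label{lem:add}
Let $\pi'$ be an irreducible permutation obtained by deleting at most one letter
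from a permutation $\pi^*$ in the Rauzy class of $\pi$.
\begin{enumerate}
\item Suppose that some IET $S$ with permutation $\pi'$ satisfies Keane's
condition and that its critical values are covering. Then the critical values of
almost every IET with permutation $\pi$ are covering.
\item Suppose moreover that, for every $\eps>0$, $S$ can be chosen so that any
two points are $\eps$-linked. Then, for almost every IET with permutation $\pi$,
any two points are $\eps$-linked for every $\eps>0$.
\end{enumerate}
\end{lem}

\begin{proof}
By (R2), almost every $T$ has a sequence of good levels at $\pi^*$ along which
$S_k\to S$, the length of the deleted letter tending to zero. Given $x$, pass to
a subsequence along which its rescaled base points $u_k$ converge to some
$u\in[0,1]$. Call $u$ \emph{regular} if none of $u,Su,S^2u,\dots$ is an endpoint
of an exchanged interval. In that case $S_k^nu_k\to S^nu$ for each $n$, and the
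itineraries up to time $n$ eventually agree.

We claim that \emph{if $u$ is not regular, then $x$ is covering.} In this case
some iterate $S_k^mu_k$ converges to an endpoint of an exchanged interval. Along
a subsequence, the next iterate converges to a critical value of $S$, or to $0$
or $1$. Consider a sequence converging to $0$ or $1$.
\begin{itemize}
\item If it lies in an interval that is not deleted, its image converges to a
critical value, because $\pi'$ is irreducible.
\item If it lies in the deleted interval, its image converges to a critical
value or to the opposite end of $\ui$, because $\pi^*$ is irreducible. The
deleted interval is not at that end, so the first case applies next.
\end{itemize}
So, after increasing $m$, we may assume that $S_k^mu_k$ converges to a critical
value $e$ of $S$.

The point $e$ is covering, and it is regular by Keane's condition. Given
$\delta>0$, compactness gives $N$ such that each $v\in\overline{I_\alp}$
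satisfies $(n+m+1)|S^ne-v|<\delta$ for some $1\le n\le N$ with $S^ne\in I_\alp$.
Hence $u_k$ is a $(2\delta,N+m,\kappa_k)$-cover for $S_k$, with $\kappa_k\to0$.
If the forward orbit of $x$ does not return to $0$, Lemma~\ref{lem:lift} now
shows that $x$ is covering. This applies in particular to $x=0$, and therefore
also to the points whose orbit reaches $0$. The claim is proved.

A critical value of $T$ is the image of the left endpoint of an exchanged
interval. The base point of such an endpoint is the left endpoint of an interval
of $S_k$. So its limit is not regular, and (1) follows.

For (2), let $u,v$ be the limits for $x,y$ along a common subsequence. If one of
them is not regular, the corresponding point is covering, and we are done.
Otherwise, say $u\to_\eps v$ for $S$. Then $u_k\to_{2\eps}v_k$ for $S_k$ when
$k$ is large. By (O1) and (R3), $x$ and $y$ are $C\eps$-linked, with $C$
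independent of $S$. Now let $\eps$ tend to zero along a sequence.
\end{proof}

If $\pi$ is irreducible and contains an irreducible permutation $\pi'$ on a
subset of its letters, the remaining letters can be added one at a time so that
the graph of inversions stays connected. Thus Lemma~\ref{lem:add} can be applied
repeatedly to pass from $\pi'$ to $\pi$.

\begin{proof}[\bf Proof of Proposition \ref{prop:crit}]
By (R2), Proposition~\ref{prop:four} and Lemma~\ref{lem:lift}, the point $0$ is
covering for almost every IET in the Rauzy class of the reversal on
$\A,\B,\C,\D$.

Consider reversals $T$ with $\ell_\A>\ell_\C+\ell_\D$. Their critical values are
$T0$, $\ell_\D$ and $\ell_\C+\ell_\D$. The first return maps to $[\ell_\D,1)$
and to $[\ell_\C+\ell_\D,1)$ have top row $\A\B\C\D$ and bottom rows
$\C\B\D\A$ and $\B\D\C\A$. Up to renaming letters, these are the permutations
reached from the reversal when $\A$ wins twice and once, respectively. Their
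lengths are invertible linear functions of the lengths of $T$. So, for almost
every such $T$, the left endpoints of both domains are covering for these return
maps, and hence for $T$.

We now have a $4$-IET satisfying the hypothesis of Lemma~\ref{lem:add}(1). As
noted in the previous section, every Rauzy class of genus at least two contains
a permutation that reverses four letters. Apply the lemma repeatedly.
\end{proof}

\subsection{Conclusion of the Proof}
Call an irreducible permutation of genus at least two \emph{linking} if, for
almost every IET with this permutation, any two points are $\eps$-linked for
every $\eps>0$. The conclusion of Theorem~\ref{thm:asym} holds for linking
permutations. Indeed, for one of the two orders,
$\inf_{n\ge0}(n+1)|T^nx-y|=0$. If $x,y$ lie in different orbits, no term
vanishes, so the lower limit is zero.

By Propositions~\ref{prop:crit} and \ref{prop:seven} and
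Lemma~\ref{lem:add}(2), the reversal on seven letters is linking. By the same
lemma, the property is shared by a whole Rauzy class, and it passes to every
irreducible permutation containing a linking one. This proves the theorem when
$\pi$ reverses seven letters.

Now let the genus be at least five. We may take $\pi$ standard. The two end
letters give a nonsingular principal block of $Q$. Its Schur complement is
antisymmetric of rank at least eight. So the end letters belong to a set of ten
letters on which $Q$ is nonsingular. These letters form a standard permutation,
which belongs to the stratum $\mathcal H(8)$. It suffices to show that each
Rauzy class of this stratum is linking.

There are exactly three such classes \cite{KZ,Bo}. One is the class of the
reversal on ten letters, which is linking. It contains no other standard
permutation \cite[Proposition~6.1]{Fi}. The other two are distinguished by the
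Arf invariant of the quadratic form $\Phi$ on $\mathbb F_2^{10}$ that equals $1$
on the basis vectors and has polar form $Q\bmod2$ \cite[Appendix~C]{Zo}.

Consider the permutations
\[
\begin{pmatrix}1\,2\,3\,4\,5\,6\,7\,u\,v\,8\\ 8\,7\,6\,5\,4\,3\,2\,v\,u\,1\end{pmatrix},
\qquad
\begin{pmatrix}1\,2\,3\,4\,5\,6\,u\,v\,7\,8\\ 8\,7\,6\,5\,4\,3\,v\,u\,2\,1\end{pmatrix}.
\]
Both are standard, neither is the reversal, and both reverse eight letters. Put
$s=e_1+e_8$ in the first case and $s=e_1+e_2+e_7+e_8$ in the second. Modulo $2$,
the form $Q$ is nonsingular on the span of $e_1,\dots,e_8$. The orthogonal
complement of this span has the symplectic basis $e_u+s$, $e_v+s$. In particular
$Q$ is nonsingular.

On a sum of $n$ pairwise inverted letters, $\Phi$ equals $\binom{n+1}2$. So
$\Phi$ vanishes on both of these basis vectors in the first case, and equals $1$
on both in the second. The Arf invariants therefore differ, and the two
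permutations represent the two remaining classes. Both are linking. The proof of
Theorem~\ref{thm:asym} is complete.\qed

\section{\bf \large Questions}

{\bf Problem 1.} What is the exact critical scale sequence in
Theorem~\ref{thm:cover}? A drain with $K$ rounds multiplies heights by
$K^{O(K)}$, and this is the source of the factor $\log\log\log n$. We expect
part (1) to be sharp.

\smallskip
{\bf Problem 2.} For which permutations of genus two, three and four does
Theorem~\ref{thm:asym} hold? We expect that every IET of genus two has points
$x,y$ in different orbits for which both $(x,y)$ and $(y,x)$ are bad.

\smallskip
{\bf Problem 3.} Does the set of bad pairs have Hausdorff dimension two for
every IET? What is the true dependence on $r$ of the constant in
Theorem~\ref{thm:exist}?

\end{document}
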